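# A short proof of Hammond's exponent inequality for lattice animals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammond introduced two critical exponents $\lambda$ and $\varsigma$ for bond percolation on $\mathbb Z^d$ and proved that $\lambda<1/2$ implies $\varsigma\lambda\ge1$. We give a short proof that works for all $\lambda<1$. It uses an exact gluing of lattice animals and the vanishing of a derivative at an interior maximum. The wider range shows that one of Hammond's two sufficient conditions for $\theta(p_c)=0$ implies the other. The remaining condition follows from Jensen's inequality.

## 1. Introduction

### Definitions

Consider bond percolation on $\mathbb Z^d$, $d\ge2$, with critical point $p_c\in(0,1)$, and put $\alpha=1/p_c-1$. Let $|C|$ be the number of edges in the cluster of the origin, and let $\theta(p)=\mathbb P_p(|C|=\infty)$.

An *animal* is a finite connected subgraph of $\mathbb Z^d$. An edge is *outlying* if it touches the animal but does not belong to it. For $n\ge1$, let $\sigma_{n,m}$ count the animals that contain the origin and have $n$ edges and $m$ outlying edges. Such an animal has at most $n+1$ vertices, so $1\le m\le4dn$, and
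$$\pi_n(p):=\mathbb P_p(|C|=n)=\sum_{m=1}^{4dn}\sigma_{n,m}\,p^n(1-p)^m .$$
Let $t_n$ be the least maximiser of $\pi_n$ on $(0,p_c]$. For $\beta>0$ put
$$f(\beta)=\limsup_{N\to\infty}\sigma_{N,\lfloor\beta N\rfloor}^{1/N},\qquad g(\beta)=f(\beta)\frac{\beta^\beta}{(1+\beta)^{1+\beta}}=\max_{0<p<1}f(\beta)\,p(1-p)^\beta .$$
The maximum is attained at $p=1/(1+\beta)$. Hammond defines $f$ as a limit, so our $f$ agrees with his. We never need the limit to exist.

Keeping one term of $\pi_N(p)$ gives
$$f(\beta)\,p(1-p)^\beta\le\limsup_{N\to\infty}\pi_N(p)^{1/N}.\tag{1}$$
In particular, $g\le1$.

Hammond's two hypotheses assert that there are exponents $\lambda,\varsigma\ge0$ such that:

- **($\lambda$)** $\;p_c-t_n=n^{-\lambda+o(1)}$ as $n\to\infty$;
- **($\varsigma$)** $\;g(\alpha)-g(\alpha+\delta)=\delta^{\varsigma+o(1)}$ as $\delta\downarrow0$.

### Previous results

The main theorem of [4] (Theorem 3.1 there; see also [6]) and its companion (Theorem 4.1 there) are as follows.

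**Theorem A (Hammond).** *Assume ($\lambda$) and ($\varsigma$). If $\lambda<1/2$, then $\varsigma\lambda\ge1$.*

**Theorem B (Hammond).** *Assume ($\lambda$) and ($\varsigma$). If $\varsigma<2$ or $\lambda>1/2$, then $\theta(p_c)=0$.*

The only proof of Theorem A that I know is Hammond's. It has three components.

1. A uniform bound $\sigma_{n,\lfloor\beta n\rfloor}\le Lnf(\beta)^n$. This is proved, along with the existence of $f$, in the appendix of the separate report [5]. Animals are concatenated, and a further construction corrects the resulting surface-to-volume ratio.
2. A separate lemma for $m\ge2(d-1)n$, which uses the strict inequality $p_c>1/(2d-1)$.
3. A three-way splitting of the sum over $m$, with a Taylor expansion of an entropy function. This locates $m/n$ to within order $\sqrt{(\log n)/n}$, which is the source of the restriction $\lambda<1/2$.

Each half of Theorem B needs another such splitting and expansion.

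Georgakopoulos and Panagiotis [3] later gave a simpler approach to the basic properties of growth rates such as $f$. In 2026, unconditional proofs of $\theta(p_c)=0$ appeared, following a reduction by Kozma and Nitzan; see [10] and the introduction of [11]. Those arguments are much longer than the one below, and we do not use them.

### What is new

**Theorem 1.** *Assume ($\lambda$) and ($\varsigma$). If $\lambda<1$, then $\varsigma\lambda\ge1$.*

**Theorem 2.** *If $p_c-t_n=O(n^{-1/2})$, then $\theta(p_c)=0$.*

Theorem 1 contains Theorem A. It also shows that $\varsigma<2$ forces $\lambda>1/2$. Hence both halves of Theorem B follow from Theorem 2.

Two observations replace the three components above.

- A chain of $k$ animals, capped by one unit square, has volume and surface *exactly* proportional to $k$. No ratio has to be corrected, and all $m$ are treated alike.
- Since $t_n$ is a stationary point of $\pi_n$, the conditional mean of $m$ is known exactly. A single well-chosen term then controls the whole sum, with no splitting and no entropy estimate.

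Concatenation of animals goes back to Klarner [8] and, in percolation, to Kunz and Souillard [9]. The relation between mean perimeter and the derivative of the cluster numbers is classical; see Stauffer [12]. The last step of each proof (a bounded mean cluster size, or uniform convergence) is Hammond's.

We use two textbook facts [1; 7, Chapters 6 and 10], both also used in [4].

- **(F1)** If $p<p_c$, then $\limsup_N\mathbb P_p(|C|\ge N)^{1/N}<1$.
- **(F2)** $\sup_{p<p_c}\mathbb E_p|C|=\infty$.

They are usually stated for vertices, but a cluster with $v$ vertices has between $v-1$ and $dv$ edges. Section 5 shows that the appeal to (F1) can be removed.

Sections 2 and 3 are the entire proof of Theorem 1. The letters $c,K$ denote positive constants that do not depend on $n$.

## 2. Exact gluing

**Lemma.** *Let $n,m\ge1$, and put $a=n+5$ and $b=m+8d-10$. Then*
$$\sigma_{n,m}\le(n+1)\,f(b/a)^a .$$

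*Proof.* The animals with $n$ edges and $m$ outlying edges form at least $\sigma_{n,m}/(n+1)$ translation classes. Take any sequence of $k$ classes. Choose representatives $A_1,\dots,A_k$ whose lexicographically first and last vertices $u_i,v_i$ satisfy $u_1=0$ and $u_{i+1}=v_i+5e_1$. Each $A_i$ lies in the slab between the first coordinates of $u_i$ and $v_i$, so no edge touches two of them.

Form an animal $A$ by adding $k$ pieces. For $i<k$, add the straight path from $v_i$ to $u_{i+1}$. At the end add a *cap*, consisting of the edge from $v_k$ to $w=v_k+e_1$ and the unit square with corners $w,\ w+e_1,\ w+e_1+e_2,\ w+e_2$.

```
                                        o--o
                                        |  |
[A1]--o--o--o--o--[A2]--o-- ... --[Ak]--o--o
```

Each piece has five edges and four new vertices. Every lattice edge joining a new vertex to a vertex of $A$ belongs to $A$. Indeed, the only possible exception joins $w+e_2$ to $v_k+e_2$, and $v_k+e_2\notin A_k$ because $v_k$ is last.

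Of the $8d$ edge-ends at its new vertices, a path uses 8 and the cap uses 9. Each unused end gives one new outlying edge. A path absorbs two previously outlying edges, and the cap absorbs one. So every piece, path or cap, raises the number of outlying edges by exactly $8d-10$. Thus $A$ has $ka$ edges and $kb$ outlying edges.

The sequence can be recovered from $A$. List its edges by the first coordinate of their midpoints: the first $n$ form $A_1$, the next five form a piece, the next $n$ form $A_2$, and so on. Hence
$$\sigma_{ka,kb}\ge\big(\sigma_{n,m}/(n+1)\big)^k .$$
Since $kb=\lfloor(b/a)\,ka\rfloor$, taking $k$-th roots and letting $k\to\infty$ proves the lemma. ∎

## 3. Proof of Theorem 1

Suppose that $\lambda<1$ and $\varsigma\lambda<1$. Choose $\ell\in(\lambda,1)$ and $s>\varsigma$ with $s\ell<1$.

**Step 1: a bound on $g$.** There is $c>0$ such that
$$g(\beta)\le e^{-c\delta^s}\qquad\text{whenever }0<\delta\le1\text{ and }\beta\ge\alpha+\delta.\tag{2}$$
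Indeed, by ($\varsigma$) and $g(\alpha)\le1$, there is $\beta_0>\alpha$ such that $g(\beta)\le1-(\beta-\alpha)^s$ on $(\alpha,\beta_0]$. For $\beta>\beta_0$, (1) and monotonicity in $p$ give
$$g(\beta)\le\limsup_N\mathbb P_{1/(1+\beta_0)}(|C|\ge N)^{1/N}.$$
The right side does not depend on $\beta$, and it is less than 1 by (F1). This proves (2).

**Step 2: choosing one term.** Fix $n$ with $t:=t_n<p_c$. Let $M$ be the number of outlying edges of the cluster under $\mathbb P_t$, conditioned on $|C|=n$:
$$\Pr(M=m)=\sigma_{n,m}\,t^n(1-t)^m/\pi_n(t).$$
The maximum at $t$ is interior, so $0=\pi_n'(t)/\pi_n(t)=n/t-\mathbb EM/(1-t)$. That is,
$$\mu:=\mathbb EM=n\,(1/t-1).\tag{3}$$
Since $1\le M\le4dn$, we have $1\le\mu\le4dn$, and hence $t\ge1/(4d+1)$.

Taking expectations in $M\le\mu-1+4dn\,\mathbf 1_{\{M>\mu-1\}}$ gives $\Pr(M>\mu-1)\ge1/(4dn)$. As $M$ takes at most $4dn$ values, some $m>\mu-1$ has $\Pr(M=m)\ge(4dn)^{-2}$. For this $m$,
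$$\pi_n(t)\le(4dn)^2\,\sigma_{n,m}\,t^n(1-t)^m.\tag{4}$$

**Step 3: conclusion.** By ($\lambda$), for all large $n$ we have $p_c-t\ge n^{-\ell}$. Then Step 2 applies, and $\mu/n-\alpha=1/t-1/p_c\ge n^{-\ell}$. Take $a,b$ as in the Lemma for the chosen $m$, and put $\beta=b/a$. Since $b>\mu$ and $\ell<1$, for large $n$,
$$\beta\ge\frac{\mu}{n+5}\ge\frac\mu n-\frac{20d}{n}\ge\alpha+\tfrac12n^{-\ell}.$$
The factor $t^{n-a}(1-t)^{m-b}=t^{-5}(1-t)^{10-8d}$ is bounded, because $1/(4d+1)\le t<p_c$. So (4), the Lemma and (2) give
$$\pi_n(t_n)\le Kn^3\big[f(\beta)\,t(1-t)^\beta\big]^a\le Kn^3g(\beta)^a\le Kn^3\exp\big(-c\,2^{-s}n^{1-s\ell}\big).\tag{5}$$
As $s\ell<1$, it follows that
$$\sup_{p<p_c}\mathbb E_p|C|\le\sum_n n\,\pi_n(t_n)<\infty,$$
contradicting (F2). ∎

## 4. Proof of Theorem 2

If $t=t_n<p_c$, Jensen's inequality gives
$$\frac{\pi_n(p_c)}{\pi_n(t)}=\mathbb E\Big[\Big(\frac{p_c}t\Big)^n\Big(\frac{1-p_c}{1-t}\Big)^M\Big]\ge\Big(\frac{p_c}t\Big)^n\Big(\frac{1-p_c}{1-t}\Big)^\mu .$$
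By $\log x\le x-1$ and (3),
$$\log\frac{\pi_n(t)}{\pi_n(p_c)}\le-n\,\frac{p_c-t}{p_c}+\mu\,\frac{p_c-t}{1-p_c}=\frac{n(p_c-t)^2}{t\,p_c(1-p_c)}.\tag{6}$$
The right side is bounded, by the hypothesis and $t\ge1/(4d+1)$. Hence $\pi_n(t_n)\le K\pi_n(p_c)$ for all $n$, the case $t_n=p_c$ being trivial. So $\sum_n\pi_n(t_n)<\infty$.

The series of polynomials
$$1-\theta(p)=(1-p)^{2d}+\sum_{n\ge1}\pi_n(p)$$
therefore converges uniformly on $(0,p_c]$, and $\theta$ is continuous there. Since $\theta$ vanishes below $p_c$, we get $\theta(p_c)=0$. ∎

*Remark.* The implication $\varsigma<2\Rightarrow\theta(p_c)=0$ does not need ($\lambda$). Take $\ell=1/2$ and $s\in(\varsigma,2)$. Use (5) for the large $n$ with $p_c-t_n\ge n^{-1/2}$, and (6) for the others. Again $\sum_n\pi_n(t_n)<\infty$.

## 5. A complement

Nothing above depends on this section. Combining the Lemma with an entropy estimate in the spirit of [4] gives a bound at every $p\le p_c$. Its proof uses neither (F1) nor (F2).

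**Proposition.** *Assume ($\varsigma$), and let $s>\max(2,\varsigma)$. There are $c,K>0$ such that, for all $n\ge1$ and $0<p\le p_c$,*
$$\pi_n(p)\le Kn^2\exp\big(-cn(p_c-p)^s\big).$$

*Proof.* For $\beta>0$ put $r=1/(1+\beta)$. Since $rx(1-x)\le1/4$,
$$f(\beta)\,p(1-p)^\beta=g(\beta)\exp\Big(-\int_r^p\frac{x-r}{r\,x(1-x)}\,dx\Big)\le g(\beta)\,e^{-2(p-r)^2}.\tag{7}$$
Fix a small $\varepsilon_0>0$, and first let $\varepsilon=p_c-p\in(0,\varepsilon_0]$. If $|r-p|\ge\varepsilon/2$, the last factor in (7) is at most $e^{-\varepsilon^2/2}$. Otherwise $\varepsilon/2\le\beta-\alpha=O(\varepsilon)$, so $g(\beta)\le1-(\varepsilon/2)^s$ by ($\varsigma$). In both cases (7) is at most $\exp(-(\varepsilon/2)^s)$. Applying the Lemma to each of the $4dn$ terms of $\pi_n(p)$ gives the claim for these $p$.

The case $p=p_c$ is trivial. For $p<p_0:=p_c-\varepsilon_0$, use
$$\pi_n(p)\le\mathbb P_{p_0}(|C|\ge n)=\sum_{j\ge n}\pi_j(p_0)$$
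and sum the bound just proved. ∎

This has three consequences.

1. Hypothesis ($\varsigma$) itself implies (F1). So (F2) is the only cited theorem that Theorem 1 requires.

2. Hammond remarks that Theorem A remains true if $t_n$ only maximises $\pi_n$ up to a fixed constant factor. This also follows. If $\lambda<1/2$ and $\varsigma\lambda<1$, apply the Proposition at $p=t_n$ with $s\lambda<1$. Then $\sum_n n\,\pi_n(t_n)<\infty$, which contradicts (F2) as before.

3. Let $q(p)=-\limsup_n\frac1n\log\pi_n(p)$, and suppose $\varsigma>1$. The Proposition gives $q(p)\ge c(p_c-p)^s$ for every $s>\max(2,\varsigma)$. For upper bounds we use, here only, Delyon's identity $g(\alpha)=1$ [2]. By (1) and the equality in (7), the choice $\beta=1/p-1$ gives $q(p)\le(p_c-p)^{\varsigma+o(1)}$, and the choice $\beta=\alpha$ gives $q(p)=O((p_c-p)^2)$. Hence
$$q(p)=(p_c-p)^{\max(2,\varsigma)+o(1)}\qquad\text{as }p\uparrow p_c .$$
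This is Hammond's scaling law [4, Theorem 5.2], now including the case $\varsigma=2$.
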